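# A short Morse-theoretic proof of Benoist's theorem on Cohn's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benoist proved that for every prime $p\ge 11$ there is an odd unimodular function on $\mathbb F_p^*$ that has the autocorrelation of a Dirichlet character but is not proportional to one. His proof uses Floer homology, a classification of ratios of Jacobi sums, and an analysis of a degenerate intersection at the Legendre symbol. We give a proof that needs none of these. It rests on one inequality for unitary matrices, which we prove by finite-dimensional Morse theory.

## 1. Introduction

Let $p$ be a prime, and extend the characters of $\mathbb F_p^*$ by $0$ at $0$. Every nontrivial character $f$ satisfies
$$
f(0)=0,\qquad |f(x)|=1\quad(x\neq0),\qquad \sum_{x\in\mathbb F_p} f(x-t)\overline{f(x)}=-1\quad(t\ne0).\tag{1}
$$
Harvey Cohn asked whether every solution of (1) is proportional to a character. Benoist showed that the answer is no.

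**Theorem 1** ([Be, Theorem 1.2]). *For every prime $p\geq 11$ there is an odd function $f:\mathbb F_p\to\mathbb C$ that satisfies (1) and is not proportional to a Dirichlet character.*

### Previous work

Fallon and Iverson [FI] recently constructed explicit non-character solutions for $p\equiv1\pmod 6$, $p>7$. To my knowledge, Benoist's is the only earlier proof for all $p\ge11$. He views solutions as intersection points of two Clifford tori in $\mathbb{CP}^{n-1}$ and uses three ingredients.

1. Cho's theorem [Cho], proved by Floer homology, says that a transverse intersection has at least $2^{n-1}$ points.
2. A classification of the ratios $J(\bar\chi,\psi)/J(\chi,\psi)$ of Jacobi sums that are roots of unity gives transversality at most characters. It has seven exceptional families and uses a bound on Jacobsthal's function [Be, §4].
3. When $(p-1)/2$ is prime, the tori are tangent at the Legendre symbol. This case takes a $2$-adic study of a Hessian, multiplicities of holomorphic maps, and a perturbation of the Fourier transform [Be, §5].

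### What is new

Let $U$ be a unitary $n\times n$ matrix. Write $f(k)$ for the coordinates of $f\in\mathbb C^n$. The vector $f$, and the line $\mathbb Cf$, are *biunimodular* if all coordinates of $f$ and of $Uf$ have modulus $1$. The line is *transverse* if the linearized equations
$$
\operatorname{Re}\big(h(k)\overline{f(k)}\big)=\operatorname{Re}\big((Uh)(k)\overline{(Uf)(k)}\big)=0\qquad(1\le k\le n)\tag{2}
$$
force $h\in i\mathbb Rf$.

**Theorem 2.** *Let $n\ge2$. If $U$ has $a$ transverse and $b$ non-transverse biunimodular lines, then*
$$
a+2^{n-2}\,b\ \ge\ 2^{n-1}.
$$

Two consequences were known, even for Hamiltonian diffeomorphisms. The case $b=0$ is Cho's bound, and $a+b\ge2$ is due to Gong [Go, Theorem 2]. For the existence of one biunimodular line see also [BEP], [IW] and the sheaf-theoretic proof in [Ta].

The mixed inequality appears to be new. It says that one solution, however degenerate, accounts for at most half of Cho's bound. This removes ingredient 3: we need no local information at the Legendre symbol. Our proof of Theorem 2 uses only linear algebra, cup products and basic Morse theory, which removes ingredient 1. Ingredient 2 is replaced by the short Lemma 3.

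From [Be] we keep the use of equivariant functions, the Jacobi-sum test for transversality, and Kummer's congruence. All three are derived below. The Hermitian form in Section 3 is a linear instance of the generating functions of Chaperon [Cha], Givental [Gi] and Théret [Th], in the cyclic form used by Allais [Al, §5]. Measuring sublevel sets by the cohomology of projective space follows Givental, and the cup-product arguments are of Lusternik–Schnirelmann type. No theorem from these papers is assumed.

## 2. Theorem 2 implies Theorem 1

Put $\hat f(y)=p^{-1/2}\sum_x f(x)e^{2\pi ixy/p}$. Parseval's formula gives
$$
\sum_x f(x-t)\overline{f(x)}=\sum_y|\hat f(y)|^2e^{2\pi ity/p}.\tag{3}
$$
So an odd function with $|f|=|\hat f|=1$ on $\mathbb F_p^*$ satisfies (1).

Let $d=p-1\ge10$. Let $n$ be an odd prime factor of $d$, or let $n=4$ if $d$ is a power of $2$. Then $m=d/n$ is even, so the subgroup $K\subset\mathbb F_p^*$ of order $m$ contains $-1$. Fix a character $\omega$ of order $d$ and put
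$$
V=\{f:\mathbb F_p\to\mathbb C\ :\ f(\gamma x)=\omega(\gamma)f(x)\text{ for all }\gamma\in K,\ x\in\mathbb F_p\}.
$$
Every $f\in V$ is odd and satisfies $\hat f(\gamma y)=\bar\omega(\gamma)\hat f(y)$. If $x_1,\dots,x_n$ represent the cosets of $K$, then
$$
U:\ (f(x_k))_k\longmapsto(\hat f(x_k))_k\qquad(f\in V)
$$
is a unitary map of $\mathbb C^n$. Its biunimodular vectors are odd solutions of (1).

The space $V$ contains exactly $n$ characters, namely the $\omega\psi$ with $\psi^n=1$. They are biunimodular, because Gauss sums have modulus $\sqrt p$. Their orders are multiples of $m$, because they are faithful on $K$.

Write $J(\chi,\psi)=\sum_{y\neq0,1}\chi(y)\psi(1-y)$.

**Lemma 3.** *Let $\chi\in V$ and $\psi$ be characters with $\chi^2\ne1$, $\psi\neq1$ and $\psi^n=1$. Then $J(\chi,\psi)\ne J(\bar\chi,\psi)$.*

*Proof.* We first find a character $\eta$ of order $d$ and integers $j,k$ such that
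$$
\chi=\eta^j,\qquad\psi=\eta^k,\qquad 1\le j\le k<d-j.
$$
If $\chi$ has order $d$, take $\eta=\chi$ and $j=1$. The exponent $k$ is even because $\psi(-1)=1$, so we may take $2\le k\le d-2$.

Otherwise $d$ is not a power of $2$, since $\chi$ is odd. So $n$ is an odd prime and $\chi$ has order $m$, with $m\ge4$. Since $\omega$ has order $mn$ and $(\omega/\chi)^n=1$, the integers $m$ and $n$ are coprime. Put $j=n$ and $k=m(n-1)/2$, so that $j\le k<d/2$. Then take $\eta=\chi^u\psi^v$, where $uj\equiv1\pmod m$ and $vk\equiv1\pmod n$.

Primitive roots modulo $p$ are roots of the $d$-th cyclotomic polynomial modulo $p$. Hence there is a ring homomorphism $\mathbb Z[e^{2\pi i/d}]\to\mathbb F_p$ that sends $\eta(y)$ to $y$ for every $y$. For $e>0$, the sum $\sum_{y\in\mathbb F_p}y^e$ is $-1$ if $d\mid e$ and $0$ otherwise. So $J(\chi,\psi)$ and $J(\bar\chi,\psi)$ are sent respectively to
$$
\sum_y y^j(1-y)^k=0\qquad\text{and}\qquad\sum_y y^{d-j}(1-y)^k=(-1)^{j+1}\binom kj\ne0.\qquad\square
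$$

**Lemma 4.** *Every character $\chi\in V$ with $\chi^2\ne1$ spans a transverse line.*

*Proof.* Let $h\in V$ satisfy (2) at $f=\chi$. Then $h=i\varphi\chi$, where $\varphi$ is real and $K$-invariant. Write $\varphi=\sum_{\psi^n=1}c_\psi\psi$. Differentiating (3) in the direction $h$ gives
$$
\sum_{x\ne0,t}\chi(x-t)\bar\chi(x)\big(\varphi(x-t)-\varphi(x)\big)=0\qquad(t\ne0).
$$
Substitute $x=t/(1-y)$. Since $\psi(-1)=1$, we get
$$
0=\sum_\psi c_\psi\psi(t)\sum_{y\ne0,1}\chi(y)\big(\bar\psi(y^{-1}-1)-\bar\psi(1-y)\big)
=\sum_\psi c_\psi\big(J(\bar\chi,\bar\psi)-J(\chi,\bar\psi)\big)\psi(t).
$$
By Lemma 3 and the linear independence of characters, $c_\psi=0$ for $\psi\ne1$. So $\varphi$ is constant. $\square$

*Proof of Theorem 1.* Suppose that the $n$ characters in $V$ span the only biunimodular lines. Then $a+b=n$, and $b\le1$ by Lemma 4.

If $b=0$, Theorem 2 gives $n\ge2^{n-1}$, which is false since $n\ge3$.

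If $b=1$, the Legendre symbol lies in $V$. Then $m=2$ and $n=(p-1)/2\ge5$. Theorem 2 gives $n-1\ge2^{n-2}$, which is again false. $\square$

## 3. Proof of Theorem 2

Here is the idea. Let $D=\operatorname{diag}(e^{i\theta_k})$, and let $e^{i\lambda}$ be a simple eigenvalue of $UD$ with unit eigenvector $v$. Then $\partial\lambda/\partial\theta_k=|v(k)|^2$. So $\lambda$ is critical on the torus $\det D=1$ exactly when $Dv$ spans a biunimodular line. Eigenvalues are not smooth where they collide, so we replace $\lambda$ by an analogue $\Phi$ of the Rayleigh quotient.

### 3.1. Background

Cohomology has coefficients in $\mathbb F_2$. Let $\Phi$ be a continuous function on a closed manifold $X$, smooth near the levels considered, and put $X_\tau=\{\Phi<\tau\}$. Besides the Künneth formula, we use three textbook facts.

**(A)** Suppose that there are $k$ critical points between two regular values $\tau_0<\tau_1$, all nondegenerate. Then, up to homotopy, $X_{\tau_1}$ is $X_{\tau_0}$ with $k$ cells attached [Mi, §3].

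**(B)** Let $B$ be a neighbourhood of the critical points at level $c$. There are arbitrarily small $\varepsilon>0$ for which the inclusion $X_{c+\varepsilon}\setminus B\to X$ is homotopic to a map into $X_{c-\varepsilon}$. This is the deformation lemma [St, Ch. II, §3].

**(C)** If two cohomology classes vanish on open sets $O_1$ and $O_2$ respectively, their cup product vanishes on $O_1\cup O_2$.

### 3.2. The function $\Phi$

We may assume that $a$ and $b$ are finite. Inner products are linear in the first variable.

Let $T=(S^1)^{n-1}$. For $\zeta\in T$ and $j<n$, let $R_j$ be the Hermitian involution of $\mathbb C^n$ that sends $e_j\mapsto\zeta_je_{j+1}$ and $e_{j+1}\mapsto\bar\zeta_je_j$, and fixes the other basis vectors. Then
$$
R_{n-1}\cdots R_1=CD,\qquad D=\operatorname{diag}(\zeta_1\cdots\zeta_{n-1},\ \bar\zeta_1,\dots,\bar\zeta_{n-1}),
$$
where $C$ is a fixed cyclic permutation matrix. The map $\zeta\mapsto D$ identifies $T$ with the diagonal unitary matrices of determinant $1$.

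For biunimodular $f$ put $\kappa(f)=\prod_k f(k)/(Uf)(k)$. Fix $0<\alpha<\beta<\pi$ such that, for all $\tau\in[\alpha,\beta]$, the matrix $1+e^{i\tau}UC^{-1}$ is invertible and
$$
e^{in\tau}\ne\kappa(f)\big(-(Uf)(1)/f(2)\big)^n\quad\text{for every biunimodular }f.\tag{4}
$$
This is possible because these conditions exclude only finitely many $\tau\in(0,\pi)$.

Let $r>n$ be an odd integer, which will tend to infinity. For $\zeta\in T$ and $\tau\in[\alpha,\beta]$ put
$$
g_j=e^{i\tau}R_j\ \ (j<n),\qquad g_n=e^{i\tau}UC^{-1},\qquad g_j=e^{i\tau}\ \ (n<j\le r).
$$
Thus $g_r\cdots g_1=e^{ir\tau}UD$. The Cayley transforms $A_j=2i(1+g_j)^{-1}-i$ exist and are Hermitian.

For $z=(z_j)_{j\in\mathbb Z/r}\in(\mathbb C^n)^r$ put $w_j=z_j+z_{j+1}$. Since $r$ is odd, the map $z\mapsto w$ is invertible. Define the Hermitian form
$$
Q_{\zeta,\tau}(z)=\sum_{j=1}^r\Big(\langle A_jw_j,w_j\rangle+2\operatorname{Im}\langle z_j,z_{j+1}\rangle\Big)=\langle Mz,z\rangle .
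$$
It has three properties.

**(Q1)** Its matrix is given by $(Mz)_j=\delta_j+\delta_{j-1}$, where
$$
\delta_j=A_jw_j+i(z_{j+1}-z_j)=2i(1+g_j)^{-1}(z_{j+1}-g_jz_j).
$$
Since $r$ is odd, $Mz=0$ if and only if $z_{j+1}=g_jz_j$ for all $j$. In particular $\ker M\cong\ker(e^{ir\tau}UD-1)$.

**(Q2)** Vary $(\zeta,\tau)$ with $z$ fixed. From $\dot A_j=-2i(1+g_j)^{-1}\dot g_j(1+g_j)^{-1}$ and $(1+g_j^*)^{-1}=g_j(1+g_j)^{-1}$ we get
$$
\dot Q=-2i\sum_j\langle\dot g_jv_j,g_jv_j\rangle,\qquad v_j=(1+g_j)^{-1}w_j .
$$
In particular $\partial Q/\partial\tau=2\sum_j\|v_j\|^2>0$ for $z\ne0$.

**(Q3)** For $j<n$, the form $Q$ does not depend on $\zeta_j$ on the hyperplane $\Pi_j=\{z:w_j(j)=0\}$. Indeed $A_j=(R_j-\cos\tau)/\sin\tau$, so $\zeta_j$ enters only through $\operatorname{Re}\big(\zeta_jw_j(j)\overline{w_j(j+1)}\big)$.

Let $\mathbb P=\mathbb P(\mathbb C^{nr})$ and $X=T\times\mathbb P$. Define $\Phi(\zeta,[z])$ to be the zero of the strictly increasing function $\tau\mapsto Q_{\zeta,\tau}(z)$ on $[\alpha,\beta]$. Put $\Phi=\alpha$ if this function is everywhere positive, and $\Phi=\beta$ if it is everywhere negative.

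Then $\Phi$ is continuous. By (Q2) and the implicit function theorem, it is smooth where $\alpha<\Phi<\beta$. We only consider levels $\tau\in(\alpha,\beta)$. For these,
$$
X_\tau=\{(\zeta,[z]):Q_{\zeta,\tau}(z)>0\}.
$$

### 3.3. Critical points

**Lemma 5.** *The critical points of $\Phi$ at level $\tau$ correspond bijectively to the biunimodular lines $\mathbb Cf$ with $\kappa(f)=e^{inr\tau}$. None of them has $z\in\Pi_1$. Transverse lines give nondegenerate critical points.*

*Proof.* Fix $\tau$. Near the level $\Phi=\tau$, the function $Q$ of $(\zeta,z)$ is $\tau-\Phi$ times a smooth positive function. So the critical points at this level are given by $dQ=0$. At such a point, the Hessians of $Q$ and $\Phi$, as functions of $(\zeta,z)$, are proportional.

By (Q1), the derivative of $Q$ in $z$ vanishes if and only if $z_{j+1}=g_jz_j$ for all $j$. In that case $v_j=z_j$, and $f=Dz_1$ satisfies
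$$
z_1=e^{ir\tau}Uf.\tag{5}
$$
Now vary $\zeta$, so that $\dot D=i\operatorname{diag}(\theta_k)D$ with arbitrary real $\theta_k$ of sum $0$. By (Q2) and the product rule for $g_r\cdots g_1=e^{ir\tau}UD$,
$$
\dot Q=-2i\langle\dot Dz_1,Dz_1\rangle=2\sum_k\theta_k|f(k)|^2.
$$
This vanishes for all such $\theta$ if and only if $|f(k)|$ is independent of $k$. By (5) we also have $|(Uf)(k)|=|z_1(k)|=|f(k)|$. So a critical point gives a biunimodular line $\mathbb Cf$, and
$$
D=e^{-ir\tau}\operatorname{diag}\big(f(k)/(Uf)(k)\big).\tag{6}
$$
Conversely, let $f$ be biunimodular. Then (5), (6) and $z_{j+1}=g_jz_j$ define a critical point exactly when $\det D=1$, that is, when $\kappa(f)=e^{inr\tau}$.

At a critical point, $w_1(1)=e^{ir\tau}(Uf)(1)+e^{i\tau}f(2)$. If this were zero, taking $n$-th powers would contradict (4). So $z\notin\Pi_1$.

Finally, suppose that $\mathbb Cf$ is transverse. Take a path $(\zeta_s,[z_s])$ through the critical point, tangent at $s=0$ to a null vector of the Hessian. Scale $z_s$ so that the corresponding vector $f_s$ has first coordinate $1$. Along the path $dQ=O(s^2)$, so the computation above holds up to errors $O(s^2)$. In particular
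$$
|f_s(k)|^2=1+O(s^2),\qquad|(Uf_s)(k)|^2=1+O(s^2).
$$
Hence $h=\dot f_0$ satisfies (2). As $h(1)=0$, transversality gives $h=0$. The relations (5), (6) and $z_{j+1}=g_jz_j$ also hold up to $O(s^2)$, so $\dot\zeta=0$ and $\dot z=0$. The null vector is therefore zero. $\square$

### 3.4. Counting cohomology classes

Let $\rho(\tau)$ be the rank of the restriction map $H^*(X)\to H^*(X_\tau)$. Put $L=nr(\beta-\alpha)/2\pi$. Choose regular values $\tau_0<\tau_1$ in $(\alpha,\beta)$ within $1/r$ of $\alpha$ and $\beta$ respectively. Below, $O(1)$ denotes a quantity bounded independently of $r$.

**Lemma 6.** $\rho(\tau_1)-\rho(\tau_0)=2^{n-1}L+O(1)$.

*Proof.* Consider $M$ at $\zeta=(1,\dots,1)$. Let $W$ be the sum of its eigenspaces with positive eigenvalue, and let $\nu(\tau)=\dim W$. By (Q3), $Q$ is independent of $\zeta$ on the subspace $\Pi=\bigcap_j\Pi_j$, which has codimension $n-1$. Therefore
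$$
T\times\mathbb P(W\cap\Pi)\ \subset\ X_\tau\ \subset\ T\times\big(\mathbb P\setminus\mathbb P(W^\perp\cap\Pi)\big).
$$
For any subspace $F$, restriction from $X$ to $T\times\mathbb P(F)$ has rank $2^{n-1}\dim F$, and $\mathbb P\setminus\mathbb P(F)$ deformation retracts onto $\mathbb P(F^\perp)$. It follows that
$$
|\rho(\tau)-2^{n-1}\nu(\tau)|\le2^{n-1}(n-1).
$$

By (Q2), the eigenvalues of $M$ increase strictly with $\tau$. So by (Q1), $\nu$ jumps at $\tau$ by $\dim\ker(e^{ir\tau}U-1)$. As $\tau$ runs from $\tau_0$ to $\tau_1$, the number $e^{-ir\tau}$ passes each of the $n$ eigenvalues of $U$ a total of $L/n+O(1)$ times. Hence $\nu(\tau_1)-\nu(\tau_0)=L+O(1)$. $\square$

The next lemma is what handles degenerate solutions.

**Lemma 7.** *Across any one critical level $c$, the function $\rho$ increases by at most $2^{n-2}$.*

*Proof.* Write $X=S^1\times X'$, where $S^1$ is the circle of $\zeta_1$ and $X'=(S^1)^{n-2}\times\mathbb P$. Then $H^*(X)=E\oplus\sigma E$, where $E=H^*(X')$ and $\sigma$ generates $H^1(S^1)$. Let $u\in E$ be the hyperplane class of $\mathbb P$. The kernel of multiplication by $u$ on $E$ has dimension $2^{n-2}$.

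Let $B$ be a union of small disjoint closed balls around the critical points at level $c$. By Lemma 5 we may take $B$ disjoint from $T\times\mathbb P(\Pi_1)$. Take a small $\varepsilon$ as in (B), and put
$$
I_\pm=\ker\big(H^*(X)\to H^*(X_{c\pm\varepsilon})\big),\qquad Y=X_{c+\varepsilon}\setminus B.
$$
By (B), every class in $I_-$ vanishes on the open set $Y$. We make two claims about $x,y\in E$.

*(i) If $x+\sigma y\in I_-$, then $\sigma x\in I_+$.*

The class $x+\sigma y$ vanishes on $Y$, and $\sigma$ vanishes on a union of disjoint open balls containing $B$. By (C), their product $\sigma x$ vanishes on $X_{c+\varepsilon}$.

*(ii) If $\sigma y\in I_-$, then $uy\in I_+$.*

Let $N$ be the open set of points $q\in X'$ with $S^1\times\{q\}\subset Y$. The class $\sigma y$ vanishes on $S^1\times N$, so by the Künneth formula $y$ does too. The class $u$ vanishes on $T\times(\mathbb P\setminus\mathbb P(\Pi_1))$. These two open sets cover $X_{c+\varepsilon}$: if a point of $X_{c+\varepsilon}$ has $z\in\Pi_1$, then its whole $\zeta_1$-circle lies in $X_{c+\varepsilon}$ by (Q3), and this circle misses $B$. Now apply (C).

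Put $I'_\pm=\{y\in E:\sigma y\in I_\pm\}$, and let $I''_\pm$ be the projection of $I_\pm$ to the summand $E$. Then $\dim I_\pm=\dim I'_\pm+\dim I''_\pm$. The two claims give $I''_-\subset I'_+$ and $uI'_-\subset I''_+$. Hence
$$
\dim I''_-\le\dim I'_+,\qquad \dim I'_-\le\dim I''_++2^{n-2}.
$$
Adding these, we get $\rho(c+\varepsilon)-\rho(c-\varepsilon)=\dim I_--\dim I_+\le2^{n-2}$. $\square$

*Proof of Theorem 2.* By (A), $\rho$ is constant between critical levels. Suppose that at level $c$ there are $a_c$ critical points from transverse lines and $b_c$ from non-transverse lines. Then $\rho$ increases across $c$ by at most $a_c+2^{n-2}b_c$. This follows from (A) and Lemma 5 if $b_c=0$, and from Lemma 7 otherwise.

By Lemma 5, each biunimodular line gives $L+O(1)$ critical points between $\tau_0$ and $\tau_1$. Summing over the critical levels and using Lemma 6, we obtain
$$
2^{n-1}L\le(a+2^{n-2}b)\,L+O(1).
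$$
Divide by $L$ and let $r\to\infty$. $\square$

## 4. Two remarks

1. For $p=7$ the only odd solutions of (1), up to scalars, are the three odd characters [Be, §7.1]. There $n=3$, $a=2$ and $b=1$, so Theorem 2 holds with equality.
2. Apply Theorem 2 to the Fourier transform on odd functions on $\mathbb Z/q\mathbb Z$, for odd $q\ge5$. It gives an odd solution of (1) on that group. The case $q=3$ is trivial, so this also proves [Be, Proposition 1.1] without Floer homology.
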